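\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}

\begin{document}
\title{\bf Painlev\'e integrable Schwarzian equations of third order in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in any number of independent variables, all autonomous quasilinear third order equations with rational coefficients that are M\"obius invariant and have the Painlev\'e property. This property is understood as meromorphic continuation of the solutions of the non-characteristic Cauchy problem. There are six normal forms. None involves four or more variables. Exactly one involves three, and it expresses the vanishing of a totally symmetric three dimensional Schwarzian derivative. For all six the continuation is proved. The (2+1)- and (3+1)-dimensional models proposed by Lou, Zhang and Tang are not among them, and for the latter model we give an explicit branched solution.
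\end{abstract}

\section{Introduction}

Soliton equations are plentiful in two and three independent variables and very scarce in four. Many of the known ones have a Schwarzian form, invariant under the M\"obius transformations $\phi\to(a\phi+b)/(c\phi+d)$ \cite{Weiss,Conte}. This led Lou to search for high dimensional integrable models among M\"obius invariant equations \cite{Lou}.

Lou, Zhang and Tang \cite{LZT} pursued this idea with mixed Schwarzian derivatives. They found the invariant
\[
S^{[xyz]}=\frac{\phi_{xyz}}{\phi_x}-\frac{\phi_{xx}\phi_{yz}}{\phi_x^2}
-\frac{\phi_{xx}(\phi_y\phi_{xz}+\phi_z\phi_{xy})}{\phi_x^3}
+\frac32\frac{\phi_{xx}^2\phi_y\phi_z}{\phi_x^4},
\]
and stated, on the basis of formal expansions, that
\begin{equation}\label{L3}
\phi_t/\phi_x+S^{[xyz]}=0
\end{equation}
and several related models are Painlev\'e integrable. They left open how to find Lax pairs for them. Later work on Schwarzian derivatives in two variables and on symmetry-integrable M\"obius invariant evolution equations \cite{Euler} concerns 1+1 dimensions. The closest classification we know in many variables is Cosgrove's \cite{Cos}, for semilinear equations of second order. For KdV type equations, Domrin \cite{Dom} went beyond formal tests and proved meromorphic continuation.

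Two questions remain. Which high dimensional Schwarzian derivatives can occur in an equation with the Painlev\'e property? Which equations actually have it? We answer both for all M\"obius invariant equations
\begin{equation}\label{gen}
\sum\sigma^{ijl}(p,H)\,\phi_{x_ix_jx_l}=F(p,H),\qquad p=\nabla\phi,\quad H=\nabla^2\phi,\quad x\in\C^n,
\end{equation}
with $n\ge2$, rational $\sigma^{ijl}$ and $F$, and symbol $\sigma(p,H;k)=\sum\sigma^{ijl}k_ik_jk_l\not\equiv0$. This class contains the general model (33) of \cite{LZT}, with any rational lower order term.

Cauchy data on a disc $\Delta_R=\{k\cdot x=0,\ |x|<R\}$ are called \emph{regular} if they are holomorphic and the coefficients of \eqref{gen}, divided by $\sigma(p,H;k)$, are holomorphic along them.

\begin{definition}
Equation \eqref{gen} has the Painlev\'e property if, for each $k$ in some nonempty open set, there is $c>0$ such that, for all $R$, every solution with regular data on $\Delta_R$ continues meromorphically to the ball $|x|<cR$.
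\end{definition}

Linear equations with constant coefficients behave in this way, with ``holomorphic'' in place of ``meromorphic''. The definition is a quantitative form of the usual requirement that non-characteristic singularities be poles \cite{WTC}. The answer is expressed through
\begin{equation}\label{E}
E_{xyz}=\phi_{xyz}-\frac12\left(\frac{\phi_{xy}\phi_{xz}}{\phi_x}+\frac{\phi_{xy}\phi_{yz}}{\phi_y}+\frac{\phi_{xz}\phi_{yz}}{\phi_z}\right).
\end{equation}
The chain rule gives $E_{xyz}[f(\phi)]=f'(\phi)\,(E_{xyz}[\phi]+\{f;\phi\}\phi_x\phi_y\phi_z)$, so $E_{xyz}/\phi_x$ is M\"obius invariant. Letting directions coincide gives the Schwarzian derivative $\{\phi;x\}=E_{xxx}/\phi_x$ and the invariant $S^{[xy]}=E_{xxy}/\phi_y$ of \cite{LZT}.

\begin{theorem}
A M\"obius invariant equation \eqref{gen} has the Painlev\'e property if and only if a linear change of the independent variables brings it, up to a factor, to one of the forms
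\begin{align}
&E_{xyz}=0,\tag{A}\\
&E_{xyz}=0\quad\text{with }\partial_z=\partial_x+\partial_y,\tag{A$'$}\\
&E_{xxy}=\mu\phi_y+\lambda\phi_x^2/\phi_y,\tag{B}\\
&E_{xxy}=\gamma(\phi_{xy}-\phi_y\phi_{xx}/\phi_x)-\tfrac12\gamma^2\phi_y,\tag{B$'$}\\
&E_{xxx}+\phi_t=0,\tag{C}\\
&E_{xxx}=\mu\phi_x.\tag{C$'$}
\end{align}
Here $\lambda,\mu,\gamma$ are constants, and variables that do not appear are parameters. These equations have the property for every non-characteristic $k$.
\end{theorem}

Equation (A) is the potential form of the classical symmetric Darboux system \cite{Dar}. Equation (B) contains the Schwarzian sine-Gordon equation, and (C) is the Schwarzian KdV equation \cite{Weiss}. What is new, to our knowledge, is the completeness of the list and the continuation theorem for the three dimensional equation (A).

Section 2 shows that the Painlev\'e property forces the principal part \eqref{E}. Section 3 determines the lower order terms and proves the converse. Section 4 summarizes the result and its scope.

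\section{Admissible Schwarzian derivatives via Painlev\'e analysis}

A simple pole of $\phi$ is a regular point of $1/\phi$, so it cannot obstruct anything in a M\"obius invariant equation. The obstructions lie where the denominators vanish. For instance, put $\phi=2y+\int w(\xi)\,d\xi$ with $\xi=x+y+z$ in \eqref{L3}. Then
\[
w''=\left(\frac3{2w}-\frac1{w^2}\right)w'^2,\qquad w'={\rm const}\cdot w^{3/2}e^{1/w}.
\]
One solution is
\begin{equation}\label{erf}
\phi_x=\big({\rm erf}^{-1}(x+y+z)\big)^{-2}.
\end{equation}
It behaves like $-1/\log(1-\xi)$ and is infinitely branched about the non-characteristic plane $\xi=1$. So \eqref{L3} is not Painlev\'e integrable.

Now assume that \eqref{gen} has the Painlev\'e property. A \emph{generic} $k$ lies in the open set of the definition and outside a proper algebraic subset. Polynomial identities found for such $k$ hold for all $k$. We write $kk$ for the matrix $(k_ik_j)$. Two classical results are used.

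\medskip\noindent
(P) \emph{Painlev\'e's conditions} \cite[Ch.~XIV]{Ince}. Suppose that all solutions of $w''=A(w)w'^2+A_1(w)w'+A_0(w)$, with rational coefficients, are single valued. Then the finite poles of $A$ are simple, with residues $1$ or $1-1/j$, $j\in\mathbb Z\setminus\{0,1\}$. The finite poles of $A_1$ and $A_0$ are simple and are among those of $A$.

\medskip\noindent
(R) \emph{Rothstein's theorem} \cite[Sec.~4]{JP}. Let $h(Z,\alpha)$ be holomorphic near $\{0\}\times U$, with $U$ open. If each $h(\cdot,\alpha)$ continues meromorphically to $|Z|<R$, then $h$ continues meromorphically to $\{|Z|<R\}\times U$.

\medskip
A travelling wave $\phi=p\cdot x+\int w(\xi)\,d\xi$, $\xi=k\cdot x$, that is regular at the origin has regular data on every $\Delta_R$. It is therefore meromorphic in $\C^n$, as in the test of \cite{ARS}. The next lemma justifies Painlev\'e's $\alpha$-method. Take linear coordinates $(\xi,\eta)$ and substitute
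\begin{equation}\label{sub}
\phi=\pi(x)+\epsilon\,\Phi(Z,Y),\qquad \xi=\delta Z,\qquad\eta=\delta'Y.
\end{equation}
Here $\pi$ is holomorphic near $0$, $\epsilon$ and $\delta$ are positive powers of a parameter $\alpha$, and $\delta'=\delta$ or $\delta'=1$.

\begin{lemma}\label{lim}
Suppose that the resulting equation $\Phi_{ZZZ}=\mathcal F_\alpha$ is holomorphic, also in $\alpha$ at $\alpha=0$, along given Cauchy data on the closed disc $Z=Z_0$, $|Y|\le R$. Let $\Phi_0$ be the solution for $\alpha=0$. If $\delta'=\delta$, then $\Phi_0(Z,0)$ continues meromorphically to $|Z-Z_0|<c'R$, where $c'>0$ depends only on $k$. If $\delta'=1$, it continues meromorphically to $\C$.
\end{lemma}

\begin{proof}
By the Cauchy--Kovalevskaya theorem, $\Phi$ is holomorphic in $(Z,Y,\alpha)$ near the disc and $\alpha=0$. For small $\alpha\ne0$, the Painlev\'e property continues $\Phi(Z,0;\alpha)$ to $|Z-Z_0|<c'R|\delta'/\delta|$. By (R) the continuation is jointly meromorphic for $\alpha\neq0$. By Levi's theorem on Hartogs figures it extends across $\alpha=0$. It can be restricted to $\alpha=0$ because it is holomorphic at $(Z_0,0)$.
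\end{proof}

If $\delta'=\delta$ and $\Phi_0$ depends on $Z$ alone, then $R$ is arbitrary. So all the limiting ordinary differential equations below have only meromorphic solutions.

\medskip\noindent
{\bf Step 1: the symbol is constant.} Suppose that the cubic $\sigma(p,H;\cdot)$ is not constant up to a factor. Then its zero sets, as $(p,H)$ varies, contain a generic $k$. Hence there are jets $(p,H)$, regular for $k$, with a characteristic covector $k'$ arbitrarily close to $k$.

Let $\pi$ be the quadratic polynomial with such a jet, and take $\delta=\delta'=\alpha^2$, $\epsilon=\alpha^5$. The limit is $\sigma(p,H;\partial)\Phi=0$. It has the solution $\log(\theta-k'\cdot X)$, where $X=x/\delta$. We can let $\theta\to0$ as $k'\to k$ while keeping this solution holomorphic on the closed unit disc in $Z=0$. Its branch point on $Y=0$ then tends to $0$, contrary to Lemma~\ref{lim}.

The equation is thus $P(\partial)\phi=F(p,H)$ with a constant cubic form $P$. Invariance under $\phi\to\lambda\phi$ and $\phi\to\phi/(1-s\phi/2)$ gives
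\begin{equation}\label{mob}
\begin{gathered}
F(\lambda p,\lambda H)=\lambda F(p,H),\\
F(p,kk+s\,pp)=F(p,kk)+s\,p\cdot\nabla P(k)+\tfrac32s^2P(p).
\end{gathered}
\end{equation}

\medskip\noindent
{\bf Step 2: dependence on $H$.} Suppose that an irreducible factor of the denominator of $F$, of multiplicity $m$, involves $H$. Take a quadratic $\pi$ whose jet is a generic zero of this factor, and put $\delta=\delta'=\alpha^{m+1}$, $\epsilon=\alpha\delta^2$. The limit has the reduction $\Phi'''={\rm const}/(\Phi'')^m$, with the branched solution $\Phi''\propto Z^{1/(m+1)}$. Hence $F$ is a polynomial in $H$.

Suppose next that $F(p,H+s\,kk)$ has generic degree $d\ge3$ in $s$. A quadratic $\pi$ and $\delta'=1$, $\delta=\alpha^{d-1}$, $\epsilon=\delta^2/\alpha$ give $\Phi'''={\rm const}\cdot(\Phi'')^d$, whose solutions also branch. Therefore
\begin{equation}\label{quad}
F(p,H+s\,kk)=F(p,H)+s\,F_H\cdot kk+s^2P(k)A(p,H;k).
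\end{equation}

\medskip\noindent
{\bf Step 3: the coefficient $A$.} Expand $F(p,H+s(k+l/s)(k+l/s))$ by \eqref{quad} in the two possible ways and let $s\to\infty$. This shows that $A$ is unchanged under $H\to H+kl+lk$. Hence a quadratic $\pi$ and $\delta'=1$, $\epsilon=\delta=\alpha$ give the limit
\[
w''=A(p+wk,H;k)\,w'^2,\qquad w=\Phi_Z .
\]
The part $F_d$ of $F$ of degree $d$ in $H$ has degree $1-d$ in $p$, and $F_2(k,kk)=\frac32P(k)$ by \eqref{mob}. Thus $A=3/(2w)+O(w^{-2})$ as $w\to\infty$.

Let $D_i(p)$ be the irreducible factors of the denominator of $F$. They are homogeneous. By (P), $A$ has at most a simple pole on $D_i=0$. Its residue is a rational function with countably many values, hence a constant $r_i$. It follows that
\begin{equation}\label{A}
A=\sum_ir_i\frac{k\cdot\nabla D_i(p)}{D_i(p)},\qquad\sum_ir_i\deg D_i=\frac32,\qquad r_i=0\ \text{ or }\ r_i\ge\frac12 .
\end{equation}

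\medskip\noindent
{\bf Step 4: the poles of $F$ are simple.} Fix one factor $D$, with residue $r$ and multiplicity $m$, and write $F=N/D^m$. Let $p$ be a generic zero of $D$, and put $v=\nabla D(p)$, $\kappa=v\cdot k$. From now on $H_0$ denotes a symmetric matrix with $H_0v=0$. Put
\[
N_0=N(p,H_0),\qquad N_1=N_H(p,H_0)\cdot kk .
\]
We use two elementary facts.
\begin{itemize}
\item[(i)] The matrices $kk$ with $\kappa=0$ span the space of all $H_0$.
\item[(ii)] If $H(v,v)\ne0$, then $H=H_0+s\,kk$ with $k=Hv$ and $s=1/H(v,v)$.
\end{itemize}

Choose a local solution $\pi$ of $D(\nabla\pi)=0$ with jet $(p,H_0)$, and put $\delta'=1$, $\delta=\alpha^m$, $\epsilon=\alpha\delta$. Then $D(\nabla\phi)=\alpha\kappa w+O(\alpha^2)$ and $H=\nabla^2\pi+\alpha^{1-m}w'kk+O(\alpha)$. By \eqref{quad} and \eqref{A}, the limit is
\begin{equation}\label{loc}
w''=r\frac{w'^2}{w}+\frac{N_1w'+N_0}{P(k)(\kappa w)^m},
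\end{equation}
where the term $N_0$ is absent if $m>1$.

If $m>1$, then (P) gives $N_1\equiv0$. The coefficient of $s^2$ in $N(p,H_0+s\,kk)$ also vanishes, by \eqref{A}. So (i) and (ii) give $N(p,H)=N(p,0)$. Then $F(p,0)$ has a multiple pole, and the travelling waves violate (P). Hence $m=1$. Also $r\neq0$, since otherwise (P) would give $N_0=N_1=0$, and so $N=0$ on $D=0$.

\medskip\noindent
{\bf Step 5: the residues of $F$.} Equation \eqref{loc} now reads
\begin{equation}\label{res}
ww''=rw'^2+aw'+b,\qquad a=\frac{N_1}{\kappa P(k)},\quad b=\frac{N_0}{\kappa P(k)}.
\end{equation}
A nonzero root $\nu$ of $r\nu^2+a\nu+b$ gives the solution $w=\nu Z$. This solution has the variation $Z^{\rho+1}$, where $\rho=2r+a/\nu$. So the \emph{resonance} $\rho$ is an integer.

If $b=0$ and $a\ne0$, then $\rho=r$, which forces $r=1$ by \eqref{A}. If $b\ne0$, the roots are distinct. Indeed, at a double root the expansion $w=(\nu+\varepsilon)Z+\varepsilon^2w_2+\cdots$ gives $\nu Zw_2''=r$, and hence a logarithm. The two resonances then satisfy
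\begin{equation}\label{rho}
(\rho_1-r)(\rho_2-r)=r^2,\qquad\rho_1\rho_2\ne0,\qquad a^2/b=4r-\rho_1-\rho_2 .
\end{equation}
In particular, $a^2/b$ is constant.

Set aside the case in which $r=1$ and $N_0\equiv0$. In all other cases we have $N_1^2={\rm const}\cdot\kappa P(k)N_0$. Thus $N_1$ vanishes for $\kappa=0$. By (i), $N_0$ is independent of $H_0$, and then so is $N_1$. By (ii),
\begin{equation}\label{N}
N(p,H)=r\,\frac{P(Hv)}{v\cdot Hv}+(\text{a linear function of }Hv)+N_0 .
\end{equation}
Since $N$ is a polynomial in $H$, the form $v\cdot k$ divides $P(k)$. The normal direction of $D=0$ is therefore constant, so $D$ is a linear factor of $P$.

A factor with $r=1$ is also linear, by \eqref{A}. It is accompanied by exactly one other factor, whose residue is $\frac12$.

\medskip\noindent
{\bf Step 6: the principal part.} By \eqref{N}, a term $F_d$ with $d\ge3$ can have a pole only on the hyperplane with $r=1$, and this pole is simple. As $F_d$ has degree at most $-2$ in $p$, it vanishes. So $F=Q+L+g$, with terms of degrees $2,1,0$ in $H$.

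Suppose that no $r_i$ equals $1$. Write $D_i(p)=v_i\cdot p$ and $P=D_iq_i$. Then $Q=\sum r_iq_i(Hv_i)/D_i(p)$, because the difference has degree $-1$ in $p$ and no poles. The terms of \eqref{mob} linear in $s$ give $\sum r_iD_i\,dq_i=dP$. Since $D_i\,dq_i=dP-P\,d\log D_i$ and $\sum r_i=\frac32$, this means
\[
P={\rm const}\prod D_i^{2r_i}.
\]
So $P$ is either a cube or a product of three distinct linear forms. In both cases $P(\partial)\phi-Q$ has the form \eqref{E}.

In the remaining case, choose coordinates in which the residues are $1$ on $p_x=0$ and $\frac12$ on $p_y=0$. Then $P=k_yq(k)$ and
\[
Q=\frac{q(He_y)}{2p_y}+\frac{M(H,H)}{p_x},
\]
where $e_y$ is a coordinate vector and $M$ is a constant symmetric bilinear form. By \eqref{mob},
\[
2M(pp,kk)=p_x\left[p_yq(k)+\tfrac12k_y\,p\cdot\nabla q(k)\right].
\]
The left side is symmetric in $p$ and $k$, so the bracket vanishes for $k_x=0$. Taking $p=k$ gives $q=0$ there, and then $\nabla q=0$ there. Hence $q=k_x^2$ after normalization, and $M(H,H)=H_{xx}H_{xy}$. We have proved the following.

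\begin{proposition}
There are nonzero constant vector fields $\partial_1,\partial_2,\partial_3$, not necessarily distinct, such that the equation is
\begin{equation}\label{nf}
E_{123}=L(p,H)+g(p).
\end{equation}
Here $L$ is linear in $H$, and $L(p,pp)=0$. The functions $L$ and $g$ have degrees $0$ and $1$ in $p$. Their only poles are simple and lie on the hyperplanes $p_i=0$. The residue $r$ of such a hyperplane is half its multiplicity in $P$.
\end{proposition}

If $L$ has no poles, then its coefficients are constant, and $L(p,pp)=0$ gives $L=0$. For $b\neq0$, the solutions of \eqref{rho} are
\begin{equation}\label{tab}
\begin{array}{lll}
r=\frac12:&\{1,1\},&a=0;\\[2pt]
r=1:&\{2,2\},&a=0;\\[2pt]
r=\frac32:&\{3,3\},\ a=0;&\text{or }\{1,-3\};\quad\text{or }\{2,6\}.
\end{array}
\end{equation}

Finally, we show that the compatibility conditions of the Weiss--Tabor--Carnevale test \cite{WTC} are necessary. Let $u=D(\nabla\phi)$, and write the equation as $\mathcal R[\phi]\equiv uP(\partial)\phi-N=0$. Let $\Sigma=\{\xi=0\}$ be a possibly curved hypersurface through $0$, with $\nabla\xi(0)=k$ generic. Given $f=\phi|_\Sigma$, the expansion $u=\nu\xi+\cdots$ can be constructed up to a positive resonance $\rho$. Its truncation $\tilde\phi$ satisfies $\mathcal R[\tilde\phi]=K\xi^\rho$ with $K$ holomorphic.

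\begin{lemma}\label{wtc}
$K(0)=0$.
\end{lemma}

\begin{proof}
Use \eqref{sub} with $\pi=\tilde\phi$, $\delta=\delta'=\alpha$ and $\epsilon=\alpha^{\rho+2}$. The limit is $\nu ZP(\partial)\Phi-N_H\cdot\nabla^2\Phi=-K(0)Z^\rho$, with coefficients taken at $0$. For $\Phi=\Phi(Z)$ it becomes
\[
\nu P(k)(Z\Phi'''-\rho\Phi'')=-K(0)Z^\rho .
\]
Unless $K(0)=0$, $\Phi''$ contains $Z^\rho\log Z$, contrary to Lemma~\ref{lim}.
\end{proof}

\section{The Painlev\'e integrable Schwarzian equations}

We treat the three factorization types of $P$ in turn. For each we first find $L$ and $g$, and then prove the Painlev\'e property. By (R), variables absent from the equation can be frozen in the latter proofs.

The first two types have a hyperplane with $r=\frac12$, say $u=\phi_3=0$. There $a=0$, so $L$ has no pole on it. The equation takes the form
\begin{equation}\label{half}
u\,u_{12}=\tfrac12u_1u_2+B(p)+u\,G(p,H).
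\end{equation}
Here $B$ is the residue of $g$, taken independent of $p_3$, and $G$ has no pole on $u=0$.

Suppose that $B\equiv0$. With $\pi$ as in Step 4 and $\delta'=1$, $\delta=\alpha$, $\epsilon=\alpha^3$, the limit is
\begin{equation}\label{log}
w''=\frac{w'^2}{2w}+G_*,\qquad G_*=\frac{G(p,H_0)}{P(k)}.
\end{equation}
It has the expansion $w=Z^2/\varepsilon+G_*Z^2\log Z+O(\varepsilon)$. Hence
\begin{equation}\label{c0}
G(p,H_0)=0\quad\text{on }u=0.
\end{equation}

Suppose instead that $B\not\equiv0$. On $\Sigma$ we then have $u_1u_2=-2B$, and $\rho=1$. Applying $\partial_1$ to \eqref{half} gives the condition of Lemma~\ref{wtc}:
\begin{equation}\label{c1}
\tfrac12(u_1\partial_2-u_2\partial_1)u_1=\partial_1B+u_1G\quad\text{on }\Sigma .
\end{equation}
Any jet $(p,H_0+s\,kk)$ with $u=0$ and $u_1u_2=-2B$ occurs here, together with any $\Sigma$ having conormal $k$. To realize it, take for $f$ the restriction to $\Sigma$ of the quadratic polynomial with that jet.

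\subsection{Equations with the three dimensional Schwarzian derivative}

Let $\partial_1,\partial_2,\partial_3$ be pairwise non-parallel. Then $L$ has no poles, so $L=0$.

Suppose that $B\not\equiv0$. On $\Sigma$ we have $u_1^2=-2B\xi_1/\xi_2$. The vector $V=\xi_1\partial_2-\xi_2\partial_1$ is nonzero and tangent to $\Sigma$, and
\[
V(\xi_1/\xi_2)=-\nabla^2\xi(V,V)/\xi_2^2 .
\]
So the left side of \eqref{c1} varies with the curvature of $\Sigma$, while the right side depends only on the jet $(p,H)$. This is impossible. Thus $g$ has no poles and is linear. By \eqref{c0} with $H_0=0$, it vanishes on all three hyperplanes, so $g=0$. We obtain (A) if the three fields are independent, and (A$'$) otherwise.

\medskip
Conversely, (A$'$) is a reduction of (A), and a non-characteristic line lifts to a non-characteristic plane. So it suffices to treat (A). We use a Marchenko type equation, as in Zakharov's dressing method \cite{Zak}. The point is to obtain its kernel from the Cauchy data, on a domain whose size does not depend on those data.

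After rescaling, the Cauchy plane is $\Pi=\{x_1+x_2+x_3=0\}$. Put $h_j=\sqrt{\phi_j}$ and $\beta_{ij}=\phi_{ij}/(2h_ih_j)$. These functions are holomorphic near $\Delta_R$. Equation (A) says that $\partial_l\beta_{ij}=\beta_{il}\beta_{lj}$ for distinct $i,j,l$. This is the compatibility condition of the Lax system
\begin{equation}\label{lax}
\partial_ih_j=\beta_{ij}h_i\qquad(i\ne j),
\end{equation}
of which $h_j=\sqrt{\phi_j}$ is one solution. With indices modulo 3, the fields $X_j=\partial_{j+1}-\partial_{j-1}$ are tangent to $\Pi$, and \eqref{lax} implies
\begin{equation}\label{tan}
X_jh_j=\beta_{j+1,j}h_{j+1}-\beta_{j-1,j}h_{j-1}.
\end{equation}
Let $e=(1,1,-2)\in\Pi$. We need two local facts.

\medskip\noindent
(a) \emph{A germ at $0$ that solves \eqref{lax} and vanishes on the line $\C e$ is zero.} Its lowest homogeneous part has the form $h_j=c_jx_j^d$, and vanishing on the line forces $c_j=0$. The same argument applies to the two-component subsystem in a plane $x_m={\rm const}$, with the line in which this plane meets $\Pi$.

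\medskip\noindent
(b) \emph{A germ on $\Pi$ that solves \eqref{tan} extends to a solution of \eqref{lax}.} Extend it by the Cauchy--Kovalevskaya system $\partial_{j+1}h_j=\beta_{j+1,j}h_{j+1}$. The errors $\varepsilon_j=\partial_{j-1}h_j-\beta_{j-1,j}h_{j-1}$ vanish on $\Pi$ and satisfy $\partial_{j+1}\varepsilon_j=-\beta_{j-1,j}\varepsilon_{j-1}$. Hence they are zero.

\medskip
For $m=1,2,3$ and a parameter $s$, let $K^m(x;s)$ solve \eqref{tan} with
\begin{equation}\label{bc}
K^m_j=\beta_{jm}\ \text{ on }x_m=s\quad(j\ne m),\qquad K^m_m=0\ \text{ on }\C e.
\end{equation}
To construct it, write $x=\theta e+\tau X_m$ and $t=x_m-s$. For $j\neq m$, integrate the $j$th equation along $X_j$ from $t=0$. Integrate the $m$th equation along $X_m$, where $t$ is constant, from $\tau=0$. For suitable absolute constants $C_0$ and $c_1$, these segments stay in the domain
\[
|\tau|+C_0|t|<c_1R,\qquad|s|<c_1R,
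\]
and this domain lies over $\Delta_R$. Eliminating $K^m_m$ leaves a Volterra system in $t$. On compact subdomains its $d$th iterate is $O(({\rm const}\,|t|)^d/d!)$. So $K^m$ is holomorphic in the whole domain, however large the $\beta_{ij}$ are.

Near $x=0$, $s=0$, extend $K^m$ off $\Pi$ by (b). The first condition in \eqref{bc} persists off $\Pi$. Indeed, the differences $K^m_j-\beta_{jm}$, $j\ne m$, solve the two-component subsystem on $x_m=s$, and (a) applies.

For functions $f_1,f_2,f_3$ of one variable, define
\[
(\mathcal Kf)_j(x)=f_j(x_j)+\sum_m\int_0^{x_m}K^m_j(x;q)f_m(q)\,dq .
\]
By \eqref{bc}, $\mathcal Kf$ solves \eqref{lax} near $0$. Let $h$ be any solution of \eqref{lax} near $0$ whose restriction $h(\theta e)$ is holomorphic for $|\theta|<c_2R$, where $c_2$ is a small absolute constant. On $\C e$, the equation $\mathcal Kf=h$ is a Volterra system for the functions $f_j(\theta e_j)$. Its solution $f$ is holomorphic for $|q|<c_2R$. By (a), $\mathcal Kf=h$ near $0$.

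Apply this to $h=K^l(\cdot\,;s)$. We get functions $\Gamma_{ml}(q,s)$, holomorphic for $|q|,|s|<c_2R$, such that near the origin
\begin{equation}\label{glm}
K^l_j(x;s)=\Gamma_{jl}(x_j,s)+\sum_m\int_0^{x_m}K^m_j(x;q)\,\Gamma_{ml}(q,s)\,dq .
\end{equation}
Put $s=\vartheta x_l$ and $q=\vartheta'x_m$. Then \eqref{glm} is a Fredholm system on $C[0,1]^3$. Its kernel is holomorphic in the polydisc $|x_i|<c_2R$ and vanishes at $x=0$. By Fredholm's formulas, its solution is a holomorphic function of $x$ divided by a holomorphic determinant that equals $1$ at the origin. Consequently every $h=\mathcal Kf$ as above is meromorphic in the polydisc. In particular, so is $\phi_1=h_1^2$.

Shrink $R$ slightly, so that $\phi$ is bounded on $\Delta_R$. For large constants $\zeta$, the same result applies to the solution $1/(\phi-\zeta)$. Thus $\phi_1/(\phi-\zeta)^2$ is meromorphic, and so is $(\phi-\zeta)^2$. Subtracting for two values of $\zeta$ shows that $\phi$ is meromorphic.

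\subsection{Equations with the two dimensional Schwarzian derivative}

Let $P=k_x^2k_y$. Then $L=\tilde L(p,H)/p_x$ with $\tilde L$ bilinear. Also $g=B/p_y+g_0$, where $p_xg_0$ is a quadratic form. Apply \eqref{half} with $u=\phi_y$ and $\partial_1=\partial_2=\partial_x$, so that $G=\phi_{xx}u_x/\phi_x+L+g_0$.

If $B\equiv0$, then \eqref{c0} gives $g_0=0$ on $p_y=0$. Otherwise write $B=p_x^2\Lambda(p)$. Using $u_x^2=-2B$, condition \eqref{c1} becomes
\[
p_x^2\,\nabla\Lambda\cdot He_x+u_x\,(L(p,H)+g_0)=0 .
\]
It holds for $H=H_0+s\,kk$ with both signs of $u_x=sk_xk_y$. Its even part in $s$ is
\[
p_x^2\,\nabla\Lambda\cdot H_0e_x+s^2k_xk_yL(p,kk)=0.
\]
Taking $H_0=0$ shows that $p_y$ divides $\tilde L$. Together with $L(p,pp)=0$, this gives $L=0$. A general $H_0$ then shows that $\Lambda$ is constant, and the odd part gives $g_0=0$ on $p_y=0$. In both cases,
\[
g=\lambda\frac{p_x^2}{p_y}+\frac{p_y\,\omega(p)}{p_x},\qquad\lambda L=0,
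\]
with $\omega$ linear. We now examine $p_x=0$, where $r=1$.

\medskip\noindent
\emph{The case $L\ne0$.} Here $L$ has a pole, so $a\neq0$ for $H_0=0$. By \eqref{tab}, $b=0$, that is, $\omega=\mu p_x$. Take travelling waves with $p_x=0$ and $k_x=1$. Since $\tilde L(k,kk)=0$, they satisfy
\[
k_yww''=k_yw'^2+\tilde L(p,kk)w'+w\left(\frac{k_y^2w'^2}{2\phi_y}+\mu\phi_y\right),\qquad\phi_y=p_y+k_yw .
\]
Here $\nu=-\tilde L(p,kk)/k_y$ and $\rho=1$. Lemma~\ref{wtc} gives $\tilde L(p,kk)^2=-2\mu p_y^2$. Hence $\tilde L=-\gamma p_yH_{xx}$ on $p_x=0$, where $\gamma^2=-2\mu$. Since $L$ is determined by its residue, we obtain (B$'$).

\medskip\noindent
\emph{The case $L=0$.} If $\omega=\mu p_x$, we have (B). Otherwise $\omega=\mu p_x+p_t$, where $\partial_t\neq0$ is a constant combination of the coordinate fields other than $\partial_x$. With $u=\phi_x$, the equation is
\[
(\log u)_{xy}=\frac{u_y^2}{2u\phi_y}+\frac{\phi_y(\mu u+\phi_t)}{u^2}+\frac{\lambda u}{\phi_y}.
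\]
Let $\xi=x+\psi$, where $\psi$ depends on the other variables, and let $f$ be linear in those variables. Put $\phi=f+\frac12\nu\xi^2+\frac13\nu U\xi^3+\cdots$. The orders $\xi^{-2}$ and $\xi^{-1}$ give
\[
\nu^2=-\frac{f_yf_t}{\psi_y},\qquad U=\frac\nu4\left(\frac{\psi_y}{f_y}+\frac{2(\mu+\psi_t)}{f_t}\right).
\]
The resonance occurs at order $\xi^0$. The terms of its condition that contain second derivatives of $\psi$ are
\[
U_y-\frac{\psi_y}2\left(\frac{\nu_y}{f_y}-\frac{\nu_t}{f_t}\right)
=\frac\nu4\left[\left(\frac3{2f_y}-\frac{\mu+\psi_t}{\psi_yf_t}\right)\psi_{yy}+\frac{\psi_{yt}}{f_t}\right].
\]
This does not vanish identically if $\partial_t$ is independent of $\partial_y$. If $\partial_t=c_0\partial_y$, the bracket equals $(\frac32-\frac{\mu}{c_0\psi_y})\psi_{yy}/f_y$, which is again nonzero. Lemma~\ref{wtc} therefore excludes this case.

\medskip
For the converse, put $S=\{\phi;x\}$ and $C=\phi_y/\phi_x$. We use the identities
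\[
\frac{E_{xxy}}{\phi_y}=S+\frac{2(\sqrt C)_{xx}}{\sqrt C},\qquad S_y=C_{xxx}+2SC_x+CS_x .
\]
The Cauchy line is transversal to both coordinate directions.

Equation (B$'$) says that $e^{-\gamma x/2}\sqrt C$ solves $\psi_{xx}=-\frac12S\psi$. The solutions of this linear equation are spanned by $\phi_x^{-1/2}$ and $\phi\,\phi_x^{-1/2}$. Hence
\[
\phi_y=e^{\gamma x}\big(f_1(y)\phi+f_2(y)\big)^2,
\]
where $f_1$ and $f_2$ are holomorphic functions read off from the Cauchy data. This is a Riccati equation, so $\phi$ is meromorphic in a bidisc of radius proportional to $R$.

Multiplying (B) by $C^2/\phi_y$ and differentiating in $x$ gives $S_y=2\mu C_x$. If $\mu=0$, then $S=S(x)$ is known from the data, and $\phi$ is a ratio of holomorphic solutions of $\psi_{xx}=-\frac12S\psi$. If $\mu\ne0$, we have the Lax pair
\[
\psi_{xx}=\tfrac12(z-S)\psi,\qquad\psi_y=\frac{\mu}{\mu-z}\left(C\psi_x-\tfrac12C_x\psi\right),
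\]
and we use the standard factorization argument. Let $\Psi$ be the fundamental matrix for $(\psi,\psi_x)$ that equals $I$ at the origin. Given $\mathbf x=(x,y)$, let $\mathbf x_1$ and $\mathbf x_2$ be the points of the Cauchy line with the same $x$ and the same $y$, respectively. The matrix $J=\Psi(\mathbf x_1)\Psi(\mathbf x_2)^{-1}$ is holomorphic for $z\neq\mu$ and for $\mathbf x$ in a bidisc of radius proportional to $R$. For small $\mathbf x$,
\[
J=J_-J_+,\qquad J_-=\Psi(\mathbf x_1)\Psi(\mathbf x)^{-1},\qquad J_+=\Psi(\mathbf x)\Psi(\mathbf x_2)^{-1}.
\]
The factor $J_+$ is transport in $x$, so it is entire in $z$. The factor $J_-$ is transport in $y$. It is holomorphic for $z\ne\mu$, including $z=\infty$, where it is lower unipotent.

The normalized Birkhoff factorization on $|z-\mu|=2|\mu|$ exists at $\mathbf x=0$, so its factors are meromorphic in $\mathbf x$ \cite[Ch.~8]{PS}. Normalization does not change the first row of $J_+$. Hence the first row of $\Psi(\mathbf x)$ at $z=0$ is meromorphic in the bidisc. The ratio of its entries is a M\"obius transform of $\phi$.

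\subsection{Equations with the one dimensional Schwarzian derivative}

Let $P=k_x^3$. Then $L=\tilde L(p,H)/p_x$ and $g=\tilde g(p,p)/p_x$, with $\tilde L$ bilinear and $\tilde g$ symmetric bilinear. Travelling waves with $p_x=0$ and $k_x=1$ satisfy
\begin{equation}\label{tw}
ww''=\tfrac32w'^2+aw'+b+b_1w+b_2w^2,
\end{equation}
where $a=\tilde L(p,kk)$, $b=\tilde g(p,p)$, $b_1=2\tilde g(p,k)$ and $b_2=\tilde g(k,k)$.

If $b\equiv0$, then $a\equiv0$ by Step 5. So $L=0$ and $g$ is linear, which gives (C) or (C$'$). Otherwise $b$ and $b_1$ are nonzero for generic $p$ and $k$. We exclude the three possibilities in \eqref{tab}.

\medskip\noindent
\emph{Resonances $\{1,-3\}$.} For $\rho=1$ we have $a=-2\nu$. The order $\xi$ of \eqref{tw} then gives $b_1=0$, a contradiction.

\medskip\noindent
\emph{Resonances $\{2,6\}$.} For $\rho=2$ we have $a=-\nu$ and $b=-\nu^2/2$. With $w=\nu\xi+w_2\xi^2+\cdots$, the orders $\xi$ and $\xi^2$ give $w_2=-b_1/2$ and $b_1^2=4bb_2$. So \eqref{tw} can be written as
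\[
\{W;\xi\}=\chi'-\tfrac12\chi^2,\qquad W'=w,\qquad\chi=\chi_0+\nu/w,\qquad\chi_0=-b_1/\nu\ne0 .
\]
Every nonconstant solution of $\Theta''=\chi_0\Theta'-\nu\Theta^2$ gives a solution $W=1/\Theta$, because then $\Theta''/\Theta'=\chi$. Rescale this equation to $\Theta''=5\Theta'+6\Theta^2$, and put $\Theta=s^2\Omega(s)-\frac12$ with $s=e^\xi$. The result is
\[
\Omega''=6\Omega^2+\tfrac32s^{-4}.
\]
But $\Omega''=6\Omega^2+f(s)$ has movable branch points unless $f''=0$ \cite[Ch.~XIV]{Ince}. So some travelling waves are branched.

\medskip\noindent
\emph{Resonances $\{3,3\}$.} Here $L=0$, and $u=\phi_x$ satisfies $uu_{xx}=\frac32u_x^2+\tilde g(\nabla\phi,\nabla\phi)$. Take $\xi=x+\psi$, and take $f$ linear with gradient $p$. In $u=\nu\xi+w_2\xi^2+\cdots$, the coefficient $\nu$ is constant and $w_2=-\frac12\tilde g(p,\nabla\xi)$. Moreover,
\[
\nabla\phi=p+u\nabla\xi+\tfrac13\xi^3\nabla w_2+O(\xi^4).
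\]
Second derivatives of $\psi$ therefore first enter at the resonant order $\xi^3$, through the term
\[
\tfrac23\tilde g(p,\nabla w_2)=-\tfrac13\nabla^2\psi(V,V),\qquad V=\tilde g(p,\cdot).
\]
Since $p\cdot V=b\ne0$ and $p_x=0$, the vector $V$ is not parallel to $\partial_x$. The term is thus arbitrary, contrary to Lemma~\ref{wtc}.

\medskip
Conversely, the solutions of (C$'$) are ratios of solutions of $\psi_{xx}=-\frac12\mu\psi$. For (C) we use Domrin's theorem \cite{Dom}: a solution of the KdV equation holomorphic near $(x_0,t_0)$ continues, for $t=t_0$, to a meromorphic function of $x\in\C$.

If $\phi$ solves (C), then $v=\phi_{xx}/\phi_x$ solves $v_t+v_{xxx}-\frac32v^2v_x=0$. Both Miura transforms $\pm v_x-\frac12v^2$ solve KdV. So $v_x$ and $v^2$ are meromorphic in $x$. Then so is $v$, which is either constant in $x$ or equal to $(v^2)_x/(2v_x)$. Replacing $\phi$ by $1/(\phi-\zeta)$ changes $v$ by $-2\phi_x/(\phi-\zeta)$, so this function is meromorphic too. Its ratio for two values of $\zeta$ shows that $\phi$ is meromorphic in $x$. This holds at every point of the Cauchy disc, and (R) gives joint meromorphy. The Theorem is proved.

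\subsection{The (2+1)-dimensional model of Lou, Zhang and Tang}

Besides \eqref{L3}, Ref.~\cite{LZT} proposed the equation
\[
\frac{\phi_t}{\phi_x}+a_1\frac{\phi_t}{\phi_y}+a_2\{\phi;x\}+a_3\{\phi;y\}+a_4S^{[xy]}+a_5S^{[yx]}=0 .
\]
It involves $t$, while its symbol does not involve $k_t$. The only form in the Theorem with this feature is (C). So, when the equation is of third order, it has the Painlev\'e property only if $a_1=a_3=a_4=a_5=0$.

This failure does not rest on Step 1. The symbol is non-constant exactly when $(a_2,a_5)\ne0$ and $(a_3,a_4)\neq0$. In that case the coefficient $A(w)$ of the travelling waves has the residues
\[
r_1=\frac{3a_2k_x^2+a_5k_y^2}{2(a_2k_x^2+a_5k_y^2)},\qquad
r_2=\frac{a_4k_x^2+3a_3k_y^2}{2(a_4k_x^2+a_3k_y^2)},\qquad\frac32-r_1-r_2 .
\]
By (P), $r_1=r_2=\frac12$, so $a_2=a_3=0$. The term $\phi_t/\phi_x$ then leads at $\phi_x=0$ to \eqref{log} with $G_*\ne0$. Hence the travelling waves are already branched.

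\section{Summary and discussions}

We have classified the M\"obius invariant equations \eqref{gen} with the Painlev\'e property in all dimensions. Among the many third order Schwarzian derivatives, only the symmetric one \eqref{E} and its degenerations can occur. Equation (A) is the only model that involves three variables, and no model involves more. Each equation of the list has a Lax representation or is linearizable. Thus, for this class, the question of Lax pairs raised in \cite{LZT} is settled together with that of the Painlev\'e property.

Our definition counts branching along characteristics that depend on the solution as a failure of the property. This is used only in Step 1. If such branching is allowed, the Theorem should be read as a classification of the equations with constant symbol. The failure of both explicit models of \cite{LZT} is independent of this choice, by \eqref{erf} and Section 3.4.

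The Theorem does not cover fully nonlinear equations, variable coefficients, systems or higher orders. The fourth order, to which the Schwarzian KP equation belongs, is the natural next place to look for a Schwarzian model in 3+1 dimensions.

\end{document}
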